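\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\R{\mathcal{R}}
\def\wR{\widetilde{\mathcal{R}}}
\def\RH{\mathcal{RH}}
\def\U{\mathcal{U}}
\def\wU{\widetilde{\mathcal{U}}}
\def\wD{\widetilde{D}}
\def\wC{\widetilde{C}}
\def\wG{\widetilde{G}}
\def\wL{\widetilde{\Lambda}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
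\def\eps{\varepsilon}
\def\CH{\mathrm{CH}}
\def\Pic{\mathrm{Pic}}
\def\Sym{\mathrm{Sym}}
\def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Prym{\mathsf{Prym}}

\title{The Integral Chow Rings of the Moduli Stacks\\ of Prym Pairs of Genus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the integral Chow ring of the moduli stack $\R_3$ of Prym pairs of genus three, and that of the $\mu_2$-gerbe $\wR_3\to\R_3$ of \'etale double covers. The first ring is presented by five generators and ten relations. The second is obtained from it by adding one generator and two relations. Earlier integral computations for Prym pairs were confined to hyperelliptic curves. We then determine the pullback along the Prym map $\wR_3\to\cA_2$, including its kernel, and show that the Chow ring of $\wR_3$ is generated by classes coming from $\cM_3$ and $\cA_2$.
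\end{abstract}

\tableofcontents

\section{Introduction}

A non-trivial line bundle $\eta$ of order two on a smooth curve $C$ of genus $g$ defines a connected \'etale double cover $\wC\to C$, and hence a principally polarized Prym variety of dimension $g-1$ \cite{Mum74}. On moduli stacks this gives
\begin{equation}\label{eq: intro}
\begin{tikzcd}[column sep=large]
\cA_{g-1} & \wR_g \arrow[l,"\Prym"'] \arrow[r,"r"] & \R_g \arrow[r] & \cM_g
\end{tikzcd}
\end{equation}
where
\begin{itemize}
\item $\wR_g$ is the stack of the covers $\wC\to C$;
\item $r$ is the $\mu_2$-gerbe obtained by rigidifying along the covering involution;
\item $\R_g$, the stack of Prym pairs $(C,\eta)$, is finite \'etale of degree $2^{2g}-1$ over $\cM_g$.
\end{itemize}

The computation of the integral Chow rings of these stacks was begun by Cela and Iribar L\'opez with $\R_2$ \cite{CIL}. Cela and Landi then treated the hyperelliptic locus of $\R_g$ in every genus, and most of its preimage in $\wR_g$ \cite{CLI,CLII,CLIII}. In \cite{CLIII} they propose to study next the maps that $\Prym$ induces on Chow rings. In this paper we leave the hyperelliptic locus. We compute the integral Chow rings of the whole of $\R_3$ and $\wR_3$, and describe the pullbacks along all the maps in \eqref{eq: intro} for $g=3$.

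Integral Chow rings of stacks, as defined in \cite{EG98}, are known for few moduli stacks of curves. In genus two we have $\cM_2$ \cite{Vis98}, $\overline{\cM}_2$ \cite{Lar,DLV} and $\cM_2^{\mathrm{ct}}\cong\cA_2$ \cite{HJLTW}. In genus three, the hyperelliptic locus \cite{DL} and its complement \cite{DLFV} were computed several years before $\cM_3$ itself, which was obtained very recently by Bishop, together with $\cA_3$ \cite{Bis}. For $\R_3$, the closest result is the theorem of Carasca and Redigolo \cite{CR} that the rational Chow ring is $\mathbb{Q}[\lambda_1]/(\lambda_1^2)$. Nearly all of the integral ring is therefore torsion.

\subsection{Main definitions}

Let $\pi$ denote the universal genus three curve over $\wR_3$. The Hodge bundles of the Jacobian and of the Prym variety are
\[
E=\pi_*\omega_\pi,\qquad F=\pi_*(\omega_\pi\otimes\eta),
\]
of ranks $3$ and $2$. Put $\lambda_i=c_i(E)$ and $\beta_i=c_i(F)$. The covering involution acts on $F$ by $-1$. Thus $E$, $\det F$ and $\Sym^2F$ descend to $\R_3$, but $F$ does not.

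The hyperelliptic locus of $\R_3$ is the disjoint union of two smooth irreducible divisors $D_n=\RH_3^n$, for $n=1,2$. On $D_n$, the bundle $\eta$ corresponds to a partition of the Weierstrass points into sets of sizes $2n$ and $8-2n$. We write $h_n=[D_n]$ and $\wD_n=r^{-1}(D_n)$.

\begin{notation}
We set
\[
\tau=\lambda_1-\beta_1,\qquad \eps=h_1-4\lambda_1-\tau,\qquad \nu=c_3(\wedge^2E)=\lambda_1\lambda_2-\lambda_3 .
\]
The hyperelliptic divisor $\cH_3\subset\cM_3$ has class $9\lambda_1$ \cite{HM}, so
\begin{equation}\label{eq: h}
h_1=4\lambda_1+\tau+\eps,\qquad h_2=5\lambda_1-\tau-\eps .
\end{equation}
In presentations of rings, $\beta_1,\nu,h_1,h_2$ stand for the corresponding polynomials in $\lambda_i,\tau,\eps$.
\end{notation}

\subsection{Statement of the main results}

\subsubsection{The Chow ring of $\R_3$}

\begin{theorem}\label{thm: R3}
We have
\[
\CH^*(\R_3)=\frac{\Z[\lambda_1,\lambda_2,\lambda_3,\tau,\eps]}{I},
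\]
where $I$ is generated by the following ten elements:
\begin{itemize}
\item in degree one, $4\tau$ and $2\eps$;
\item in degree two, $4\lambda_1^2$, \ $24\lambda_2$ and $h_1h_2$;
\item in degree three, $4\lambda_3$ and $h_1(\lambda_2+\tau^2)$;
\item in degree four, $h_1\nu$, \ $2\lambda_1\nu$ and $\eps\bigl(\eps^3+(\lambda_1^2+\lambda_2)\eps+\nu\bigr)$.
\end{itemize}
\end{theorem}

Reading off degree one, and then setting $h_1=h_2=0$, we obtain:

\begin{corollary}
We have $\Pic(\R_3)\cong\Z\oplus\Z/4\oplus\Z/2$, with generators $\lambda_1,\tau,\eps$. The Chow ring of the non-hyperelliptic locus of $\R_3$ is
\[
\Z[\lambda_2,\lambda_3,\eps]/\bigl(2\eps,\ 24\lambda_2,\ 4\lambda_3,\ \eps(\eps^3+\lambda_2\eps+\lambda_3)\bigr).
\]
\end{corollary}

\subsubsection{Non-rigidified pairs and the Prym map}

In genus three $r$ is not a root gerbe, already over the hyperelliptic locus \cite[Proposition 1.11]{CLIII}. The Chow ring of $\wR_3$ therefore needs its own computation.

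\begin{theorem}\label{thm: wR3}
We have
\[
\CH^*(\wR_3)=\frac{\CH^*(\R_3)[\beta_2]}{\bigl(4(\lambda_2-\beta_2),\ h_2(\lambda_1+\beta_1)\bigr)} .
\]
\end{theorem}

The proof shows that $h_2(\lambda_1+\beta_1)$ is non-zero on $\R_3$, so $r^*$ is not injective. On $\cA_2$ we denote the Hodge classes by $\beta_1,\beta_2$ as well, and the class of the divisor of products by $\delta$.

\begin{theorem}\label{thm: Prym}
The homomorphism $\Prym^*\colon\CH^*(\cA_2)\to\CH^*(\wR_3)$ sends $\beta_i$ to $\beta_i$ and $\delta$ to $h_2$. Its kernel is the ideal
\[
(4\beta_1^2,\ 24\beta_2,\ 8\beta_1\beta_2).
\]
The images of $\CH^*(\cA_2)$ and $\CH^*(\cM_3)$ generate the ring $\CH^*(\wR_3)$.
\end{theorem}

\subsubsection{The complement of one hyperelliptic divisor}

These rings are not detected on the hyperelliptic locus and its complement. For example, the torsion classes $4\lambda_1\lambda_2^k$ with $k\ge1$ vanish on both, but they are non-zero (Remark \ref{rmk: undetected}). We therefore remove only $D_1$, and put
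\[
\U=\R_3\smallsetminus D_1,\qquad \wU=\wR_3\smallsetminus\wD_1 .
\]
Let $P=c_3(E^\vee\otimes\det F)=\beta_1^3-\lambda_1\beta_1^2+\lambda_2\beta_1-\lambda_3$, and define
\[
\Lambda=\frac{\Z_{(2)}[\lambda_1,\lambda_2,\lambda_3,\tau]}{(4\tau,\ 8\lambda_1-2\tau,\ 4\lambda_1^2,\ 8\lambda_2,\ 4\lambda_3,\ 2\lambda_1\nu,\ \tau P)},\qquad
\wL=\frac{\Lambda[\beta_2]}{\bigl(4(\lambda_2-\beta_2),\ \lambda_1(\lambda_1+\beta_1)\bigr)} .
\]

\begin{theorem}\label{thm: U}
\begin{itemize}
\item[(i)] The ring $\CH^*(\wU)$ is generated by the $\lambda_i$ and $\beta_i$. The group $\Pic(\U)$ is generated by $\lambda_1$ and $\tau$, which satisfy $4\tau=0$ and $8\lambda_1=2\tau$. After inverting $2$, we have $3\lambda_2=0$ on $\U$.
\item[(ii)] We have $\CH^*(\U)_{(2)}=\Lambda$ and $\CH^*(\wU)_{(2)}=\wL$.
\end{itemize}
\end{theorem}

In \S\ref{sec: pres} we present $\wU$ as a stack of nets of quadrics. This model is classical for non-hyperelliptic $C$; see \cite{Kat,Bru,CR}. What matters here is that it also contains $\wD_2$. In \S\ref{sec: main} we deduce Theorems \ref{thm: R3} and \ref{thm: wR3} from Theorem \ref{thm: U}, using the Chow ring of $\wD_1$ from \cite{CLIII} and a patching argument of the kind used in \cite{DLV}.

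Theorem \ref{thm: U} is proved in \S\ref{sec: U}, by the method of envelopes of \cite{Vis98,EF,DLFV}. The difficulty comes from pairs of conjugate singularities. We show that, modulo transfers, each stratum of such pairs contributes only its fundamental class. We then control these classes with four explicit automorphisms, in the spirit of the test families of \cite{Lar}. Theorem \ref{thm: Prym} is proved in \S\ref{sec: Prym}.

\subsection{Conventions}

The ground field is $\mathbb{C}$. The bundle $\P(V)$ parametrizes lines in $V$. The subscript $(2)$ denotes localization at the prime $2$, and $R^+$ is the part of positive degree of a graded ring $R$. A twist by a line bundle with first Chern class $x$ is written $V(x)$.

If $L$ is a line bundle on an \'etale double cover of a smooth stack, $\Ind\,L$ denotes its pushforward. For $m\geq1$ we have
\begin{equation}\label{eq: ind}
c_2(\Ind\,L^{m})=m^2c_2(\Ind\,L).
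\end{equation}
Indeed, on the total space of $\Ind\,L$, the section $(u^m,v^m)$ of $\Ind\,L^m$ vanishes on the zero section with multiplicity $m^2$.

\section{Presentation of $\U$ and $\wU$}\label{sec: pres}

Let $\wG=\{(g_1,g_2,g_3)\in\GL_3\times\GL_2\times\GL_3:\det g_3=\det g_1\det g_2\}$, with standard representations $E,F,N$. Put $n_i=c_i(N)$. Then
\[
\CH^*(B\wG)=\Z[\lambda_1,\lambda_2,\lambda_3,\tau,\beta_2,n_2,n_3],\qquad n_1=\lambda_1+\beta_1=2\lambda_1-\tau .
\]
The quotient $G=\wG/\langle(1,-1,1)\rangle$ is isomorphic to $\GL_3\times\PGL_2\times\GL_3$. Let $\cX\to B\wG$ be the vector bundle of pairs
\[
a\colon N\to\Sym^2E,\qquad b\colon N\to\Sym^2F .
\]
For $s\in N$, we regard $a_s$ and $b_s$ as symmetric forms on $E^\vee$ and $F^\vee$. Let $\cX_1\subset\cX$ be the open substack where the $a_s$ have no common zero in $\P(E^\vee)$. Let $\cX_2\subset\cX_1$ be the one where, in addition, the $b_s$ have no common zero in $\P(F^\vee)$.

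\begin{proposition}\label{prop: pres}
The stack $\wU$ is the open substack of $\cX_2$ where the quadrics $a_s+b_s$ cut out a smooth curve in $\P(E^\vee\oplus F^\vee)$. The bundles $E$ and $F$ are the two Hodge bundles. The stack $\U$ is the quotient of the same open set by $G$.
\end{proposition}

\begin{proof}
If $\wC$ is hyperelliptic, so is $C$. On $\wD_n$, the genus five curve $\wC$ is a double cover of a curve of genus $n-1$ \cite[Proposition 1.5]{CLIII}. By Castelnuovo's inequality, $\wC$ is thus hyperelliptic exactly on $\wD_1$. It is never trigonal. Indeed, the unique $g^1_3$ would have a divisor invariant under the involution, and the involution is free.

So over $\wU$ the canonical model of $\wC$ is a complete intersection of three quadrics. By Max Noether's theorem, $E\otimes F\to\pi_*(\omega_\pi^{2}\otimes\eta)$ is surjective. Both bundles have rank six, so the bundle $N$ of quadrics lies in $\Sym^2E\oplus\Sym^2F$. Adjunction gives $\det N\cong\det E\otimes\det F$. The involution is free exactly when $\wC$ misses $\P(E^\vee)$ and $\P(F^\vee)$, which is the condition defining $\cX_2$.

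Conversely, a family of such nets defines a family of genus five curves with a free involution. Adjunction identifies $E$ and $F$ with its invariant and anti-invariant forms. The two constructions are inverse to each other. The covering involution is $(1,-1,1)$, which gives the last assertion.
\end{proof}

\begin{notation}
We denote points of $\P(E^\vee)$, $\P(F^\vee)$, $\P(N)$, $\P(E)$ by $p,q,s,\ell$, and their hyperplane classes by $x,y,z,w$, in this order. Thus
\[
x^3=\lambda_1x^2-\lambda_2x+\lambda_3,\qquad y^2=\beta_1y-\beta_2,\qquad w^3=-\lambda_1w^2-\lambda_2w-\lambda_3 .
\]
The \emph{coefficients} of a polynomial in $x,y,w$ are taken after reduction by these relations.
\end{notation}

Over $\cX_2$, the vectors $a(p,p)$ and $b(q,q)$ of $N^\vee$ never vanish. The quotient of the base locus by the involution is the family of curves
\[
\cC=\{(p,q): b(q,q)=c\cdot a(p,p)\text{ for some }c\}\subset\P(E^\vee)\times\P(F^\vee).
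\]
It is the zero scheme of $b\colon K\to\cO(2y)$, where $K=\ker(a\colon N\to\cO(2x))$ has rank two. On $\cC$ we have $2x=2y$. Let $\Omega$ be the relative cotangent bundle of $\P(E^\vee)\times\P(F^\vee)$. The conormal map of $\cC$ is
\begin{equation}\label{eq: conormal}
K(-2y)\to\Omega,\qquad s\longmapsto 2b_s(q,dq)-2c\,a_s(p,dp).
\end{equation}
Consider the following stacks, which are proper over $\cX_2$:
\begin{align*}
Z_1&=\{(s,p,q): (p,q)\in\cC,\ a_sp=0,\ b_sq=0\},\\
Z_2&=\{(s,\ell,q): a_s\in\langle\ell^2\rangle,\ b_sq=0\},\\
Z_3&=\{(s,p): a_sp=0,\ b_s=0\}.
\end{align*}
By \eqref{eq: conormal}, the image of $Z_1$ is $\Delta:=\cX_2\smallsetminus\wU$.

For a point of $\cX_2$, let $Y\subset\P(N)$ be the intersection of the cubic $\det a_s=0$ with the conic $\det b_s=0$. Call a point of $Y$ \emph{bad} if $Y$ has non-zero tangent space there.

\begin{lemma}\label{lem: bad}
A point of $\cX_2$ lies in $\Delta$ if and only if $Y$ has a bad point. The stacks $Z_2$ and $Z_3$ map to $\Delta$. A bad point defined over a field $k$ lifts to a $k$-point of $Z_1\sqcup Z_2\sqcup Z_3$.
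\end{lemma}

\begin{proof}
The map $a$ is injective, since two conics always meet. If $a_s$ has rank two and kernel $p$, the cubic is smooth at $s$, with tangent line $a(p,p)=0$. If $a_s$ has rank one, the cubic is singular at $s$. Similarly, if $b_s$ has rank one and kernel $q$, the conic is smooth at $s$ with tangent line $b(q,q)=0$, and it is singular if $b_s=0$. Hence the bad points are exactly the points $s$ occurring in $Z_1$, $Z_2$ or $Z_3$. They lift over $k$ because kernels are linear spaces.

It remains to see that $Z_2$ and $Z_3$ map into the image of $Z_1$. On $Z_2$, the finite map $p\mapsto a(p,p)$ sends the line $\ell=0$ onto the line $s^\perp\subset\P(N^\vee)$, which contains $b(q,q)$. On $Z_3$, the map $q\mapsto b(q,q)$ sends $\P(F^\vee)$ onto $s^\perp$, which contains $a(p,p)$.
\end{proof}

\section{The Chow rings of $\R_3$ and $\wR_3$}\label{sec: main}

In this section we prove Theorems \ref{thm: R3} and \ref{thm: wR3}, assuming Theorem \ref{thm: U}. We use freely that pullback along a gerbe is injective on Picard groups.

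\subsection{Divisor classes and the divisor $D_1$}

\begin{lemma}\label{lem: EF}
We have $c(E)=c(F)$ in $\CH^*(\wR_3)[1/2]$.
\end{lemma}

\begin{proof}
In a given range of degrees, we may replace the stack by a smooth quasi-projective approximation. In the Grothendieck ring of the family of curves, $\xi=[\eta]-1$ is nilpotent and satisfies $\xi^2=-2\xi$. So $2^m\xi=0$ for some $m$. The pushforward of $[\omega_\pi]\xi$ is $[F]-[E]+1$. Hence $c(F)^{2^m}=c(E)^{2^m}$.
\end{proof}

\begin{lemma}\label{lem: Pic}
In $\Pic(\R_3)$, the classes $\lambda_1$ and $h_1$ have infinite order, and $4\tau=2\eps=0$.
\end{lemma}

\begin{proof}
The class $\lambda_1$ has infinite order on $\cM_3$, hence on $\R_3$. By Theorem \ref{thm: U}(i), $\Pic(\U)$ is finite, so $h_1$ spans $\Pic(\R_3)\otimes\mathbb{Q}$. The maps $\R_3\to\cM_3$ and $D_1\to\cH_3$ have degrees $63$ and $28$. Since $28\cdot9=63\cdot4$, pushing forward shows that $h_1=4\lambda_1$ rationally. By Lemma \ref{lem: EF}, $\tau$ is torsion, and so $\eps$ is too. The classes $4\tau$ and $2\eps$ vanish on $\U$, so they are multiples of $h_1$. Being torsion, they are zero.
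\end{proof}

\begin{lemma}\label{lem: D}
We have
\[
\CH^*(\wD_1)=\frac{\Z[\tau,\eps,\beta_2]}{(4\tau,\,2\eps,\,12\beta_2)},\qquad \CH^*(D_1)_{(2)}=\frac{\Z_{(2)}[\tau,\eps]}{(4\tau,\,2\eps)}\subset\CH^*(\wD_1)_{(2)} .
\]
On $\wD_1$ we have $\beta_1=\eps$, \ $h_1=\lambda_1=\tau+\eps$, \ $h_2=0$, \ $\lambda_2=4\beta_2-\tau^2$ and $\nu=0$.
\end{lemma}

\begin{proof}
For $g=3$ and $n=1$, \cite[Theorems 1.7 and 1.14]{CLIII} read as follows. Let $\chi$ and $V$ be the standard representations of $\Gm$ and $\GL_2$. Then $\wD_1$ is the quotient by $\Gm\times\GL_2$ of the set of pairs
\[
(f,g)\in\Sym^2V^\vee\times\bigl(\chi^{-2}\otimes\Sym^6V^\vee\otimes(\det V)^2\bigr)
\]
with $fg$ squarefree. Its Chow ring is $\Z[t,c_1,c_2]/(2c_1,4t,12c_2)$, where $t=c_1(\chi)$ and $c_i=c_i(V)$.

The universal cover is $u^2=f$, $v^2=g$, where $u$ takes values in $\cO(1)$ and $v$ in $\cO(3)\otimes\chi^{-1}\otimes\det V$. So $E=\Sym^2V^\vee\otimes\chi^{-1}$ and $F=V^\vee\otimes\chi^{-1}$. Therefore
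\[
\lambda_1=t+c_1,\quad \lambda_2=4c_2-t^2,\quad \lambda_3=-t^2(t+c_1),\quad \beta_1=2t+c_1,\quad \beta_2=c_2+c_1t+t^2,
\]
and $\tau=-t$. The two hyperelliptic divisors are disjoint, so $h_2=0$ and $h_1=9\lambda_1=\lambda_1$. Hence $\eps=\beta_1$, and all the assertions on $\wD_1$ follow.

The ring of $D_1$ is computed in \cite{CLI}, and the case we need has a short proof. The form $f$ reduces $\GL_2$ to $\mathrm{O}_2$, and the covering involution is $-1\in\mathrm{O}_2$. So $D_1$ is open in a vector bundle over $B(\Gm\times\mathrm{O}_2/\{\pm1\})$. Write $\Ind\,M$ for the standard representation of $\mathrm{O}_2/\{\pm1\}\cong\mathrm{O}_2$. By \cite{Pan}, $\CH^*(D_1)$ is generated by $t$, $c_1$ and $c_2(\Ind\,M)$, and we know that $4t=2c_1=0$. The values of $g$ at the roots of $f$ give a nowhere vanishing section of $\chi^{-2}\otimes\Ind\,M^3$. By \eqref{eq: ind}, this gives $9c_2(\Ind\,M)=0$. Thus $\CH^*(D_1)_{(2)}$ is a quotient of the stated ring, which injects into $\CH^*(\wD_1)_{(2)}$.
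\end{proof}

\subsection{Inverting two}

\begin{proposition}\label{prop: odd}
We have $\CH^*(\R_3)[1/2]=\CH^*(\wR_3)[1/2]=\Z[1/2][\lambda_1,\lambda_2]/(\lambda_1^2,\,3\lambda_2,\,\lambda_1\lambda_2)$. In this ring $\tau=\eps=\lambda_3=0$ and $\beta_2=\lambda_2$.
\end{proposition}

\begin{proof}
We invert $2$ throughout. For large $m$, the complement of the zero section in $F^{\oplus m}$ computes $\CH^*(\wR_3)$ in any given degree. It is the $\Gm$-torsor of $\cO(-2)$ on the Brauer--Severi scheme $\P(F^{\oplus m})\to\R_3$. The fibers of this scheme split over quadratic extensions, so the projective bundle formula holds for it, with the powers of $c_1(\cO(2))$ as a basis. It follows that $r^*$ is an isomorphism.

The last assertion follows from Lemmas \ref{lem: EF} and \ref{lem: Pic}. By excision, Theorem \ref{thm: U}(i) and Lemma \ref{lem: D}, the ring is then generated by $\lambda_1$ and $\lambda_2$. The classes $\lambda_1^2$ and $3\lambda_2$ vanish on $\wU$, and $\CH^1(\wD_1)=0$, so they vanish on $\wR_3$.

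On the universal curve, put $\psi=c_1(\omega_\pi)=c_1(\omega_\pi\otimes\eta)$. A point $p$ is a base point of $|\omega_C\otimes\eta|$ if and only if $\eta=\cO(p-p')$ for some $p'$. So the zero locus $W$ of $F\to\omega_\pi\otimes\eta$ consists of the two distinguished Weierstrass points over $\wD_1$. Counted with multiplicities, it has class $\psi^2-\lambda_1\psi+\lambda_2$. This pushes forward to $12\lambda_1-4\lambda_1=2h_1$, so the multiplicities are one. Since $E\to\omega_\pi$ is surjective,
\[
\psi\cdot[W]=\psi^3-\lambda_1\psi^2+\lambda_2\psi=\lambda_3=0 .
\]
On $W$, the filtration of $E$ by order of vanishing has quotients $\omega_\pi,\omega_\pi^3,\omega_\pi^5$. Hence $\lambda_2\cdot[W]=23\psi^2\cdot[W]=0$. Pushing forward gives $8\lambda_1\lambda_2=0$.

There are no further relations, since $\lambda_1$ has infinite order and $\lambda_2$ is not nilpotent on $\wD_1$.
\end{proof}

\subsection{Patching at the prime two}

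In both $\Lambda$ and $\wL$, every monomial of degree at least two is killed by $8$. As $2\tau=8\lambda_1$, we have
\begin{equation}\label{eq: killed}
8\Lambda^{\ge2}=2\tau\Lambda^+=0,\qquad 8\wL^{\ge2}=2\tau\wL^+=0 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm: R3} and \ref{thm: wR3} assuming Theorem \ref{thm: U}]
After inverting $2$, both presentations reduce to that of Proposition \ref{prop: odd}. So we may localize at $2$. Let $A$ be the ring presented in Theorem \ref{thm: R3}.

We first check that $A/(h_1)=\Lambda$. Modulo $h_1$ we have $\eps=-4\lambda_1-\tau$, and the relation $2\eps$ becomes $8\lambda_1-2\tau$. Each monomial of degree three contains $\lambda_1$, $\tau$ or $\lambda_3$, and so is killed by $4\lambda_1$. Moreover,
\begin{equation}\label{eq: P}
P=-\tau^3+2\lambda_1\tau^2-(\lambda_1^2+\lambda_2)\tau+\nu .
\end{equation}
Since \eqref{eq: killed} does not use the relation $\tau P$, the last generator of $I$ becomes $\tau P$. The remaining relations visibly agree.

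Let $j\colon D_1\to\R_3$ be the inclusion. By Lemma \ref{lem: D}, $j^*j_*$ is multiplication by $\tau+\eps$. In positive degrees, $\CH^*(D_1)$ agrees with the polynomial ring in $\tau$ over $(\Z/4)[\eps]/(2\eps)$. So $j^*j_*$ is injective in positive degrees. By excision, a class of degree at least two on $\R_3$ is zero as soon as it vanishes on $\U$ and on $D_1$.

The generators of $I$ vanish on $\U$ because $A/(h_1)=\Lambda$. They vanish on $D_1$ by Lemma \ref{lem: D}; for the last one, note that $\lambda_1^2+\lambda_2=\eps^2$ there. Together with Lemma \ref{lem: Pic}, this gives a homomorphism $A\to\CH^*(\R_3)$. It is surjective, because $A$ contains $h_1$ and surjects onto $\CH^*(\U)$ and $\CH^*(D_1)$.

A homogeneous element of the kernel vanishes on $\U$, so it has the form $h_1\alpha$, with $j_*j^*\alpha=0$. If $\alpha$ has degree zero, then $\alpha=0$ by Lemma \ref{lem: Pic}. Otherwise $j^*\alpha=0$. The three elements $h_2$, $\lambda_2+\tau^2$, $\nu$ vanish on $D_1$, and they can be solved for $\lambda_1,\lambda_2,\lambda_3$ in terms of $\tau$ and $\eps$. By Lemma \ref{lem: D} they generate the kernel of $A\to\CH^*(D_1)$. Each is killed by $h_1$ in $A$, so $h_1\alpha=0$. This proves Theorem \ref{thm: R3}.

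The same argument applies to the ring presented in Theorem \ref{thm: wR3}. Its quotient by $h_1$ is $\wL$, since there $h_2=9\lambda_1$. The two new relations vanish on $\wD_1$. Multiplication by $\tau+\eps$ is again injective on $\CH^*(\wD_1)$ in positive degrees. Finally, the kernel of the map to $\CH^*(\wD_1)$ is generated by the same three elements, because modulo these the relation $4(\lambda_2-\beta_2)$ becomes $-4\beta_2$.
\end{proof}

\section{Proof of Theorem \ref{thm: U}}\label{sec: U}

In this section we excise in turn the complements of the open substacks $\cX\supset\cX_1\supset\cX_2\supset\wU$. Apart from the algebraic identities \eqref{eq: killed} and \eqref{eq: P}, nothing from \S\ref{sec: main} is used.

\subsection{Nets of conics without base points}

Let $R=\CH^*(B\GL(E)\times B\GL(N))=\Z[\lambda_1,\lambda_2,\lambda_3,\tau,n_2,n_3]$, where $\tau=2\lambda_1-n_1$. Let $J\subset R$ be the ideal of classes supported on the locus where $a$ has a base point. Then $\CH^*(\cX_1)=(R/J)[\beta_2]$.

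\begin{lemma}\label{lem: conics}
On $\cX_1$ we have $\Sym^2E/N\cong E^\vee\otimes\det F$. The ideal $J$ contains $4\tau$, and
\[
J+2\tau R^+=(4\tau,\ n_2-4\lambda_2,\ n_3-8\lambda_3,\ \tau P)+2\tau R^+ .
\]
\end{lemma}

\begin{proof}
For a net without base points, $\Sym(E)/(N)$ is a Gorenstein algebra with Hilbert function $1,3,3,1$. The Jacobian determinant identifies its socle with $\det N\otimes\det E^\vee$. The multiplication pairing then gives the stated isomorphism.

The resultant is irreducible, of degree four in each conic, and has class $8\lambda_1-4n_1=4\tau$. This settles degree one.

Let $e_i$ be the Chern roots of $E$, and put $u_i=\beta_1-e_i$. The roots of $\Sym^2E$ are $2e_i$ and $\lambda_1-e_i=u_i+\tau$. So modulo $J$,
\[
c(N)\prod(1+u_i)=\prod(1+2e_i)\prod(1+u_i+\tau).
\]
We have $\sum u_i\equiv\tau$ modulo $2$, and $\prod u_i=P$. Expanding, we find that $\prod(1+u_i+\tau)\equiv(1+\tau)\prod(1+u_i)+\tau P$ both modulo $2$ and modulo $\tau$, hence modulo $2\tau$. Therefore
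\[
c(N)\equiv\prod(1+2e_i)+\tau+\frac{\tau P}{\prod(1+u_i)}\pmod{J+(2\tau)} .
\]
The terms of degrees two, three and four give the inclusion $\supset$.

Conversely, let $\alpha\in J$ have degree at least two. Using the elements of $J$ just found, we eliminate $n_3$ and then $n_2$, and so assume that $\alpha\in\Z[\lambda_1,\lambda_2,\lambda_3,\tau]$. The net $\langle X_1^2,X_2^2,X_3^2\rangle$ has no base point and is stable under the diagonal torus. On this torus $\tau=0$ and the $\lambda_i$ are algebraically independent. Hence $\alpha=\tau\alpha'$.

The net $\langle X_2X_3,\,X_1^2+X_2^2,\,X_1^2+X_3^2\rangle$ has no base point and is stable under the diagonal group $\mu_2^3$. In $\CH^*(B\mu_2^3)/2=\F_2[e_1,e_2,e_3]$ we have $\tau=e_2+e_3\neq0$ and $\beta_1=e_1$. So $\alpha'$ vanishes in this ring. The minimal polynomial of $e_1$ over $\F_2[\lambda_1,\lambda_2,\lambda_3]$ is $P$, so $\alpha'\in(2,P)$.
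\end{proof}

\subsection{The relations}

Put $\theta_j=c_j(\Sym^2F-N)$, and
\[
\rho=\lambda_2+\lambda_1\beta_1-n_2,\qquad \sigma=3x^2-\lambda_1x+\rho,\qquad Q(T)=T(T^3-\lambda_1T^2+\lambda_2T-\lambda_3).
\]

\begin{lemma}\label{lem: Z}
The pushforwards from $Z_1$, $Z_2$ and $Z_3$ generate the same ideal of $\CH^*(\cX_2)$ as the following classes:
\begin{itemize}
\item[(1)] the coefficients of $(4x-2\tau)\sigma$ and of $(4x^2-2n_1x+n_2-4\beta_2)\sigma$;
\item[(2)] the coefficients of $2(y+w)\,Q(\beta_1+2w)$;
\item[(3)] $3\theta_{j+1}+2\lambda_1\theta_j$ and $\theta_{j+3}+\lambda_1\theta_{j+2}+\lambda_2\theta_{j+1}+2\lambda_3\theta_j$, for $j\ge1$.
\end{itemize}
The coefficients of $(4x-2\tau)\sigma$ and the classes in (3) vanish already on $\U$.
\end{lemma}

\begin{proof}
The stack $Z_3$ is open in a vector bundle over $\P(N)\times\P(E^\vee)$, so its Chow ring is generated by $z$ and $x$ over that of $B\wG$. Its class is the product of $c_3(\Sym^2F(z))$ and
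\[
c_3(E(x+z))=(3z+2\lambda_1)x^2+z(3z+2\lambda_1)x+(z^3+\lambda_1z^2+\lambda_2z+2\lambda_3).
\]
The pushforward of $z^{j-1}c_3(\Sym^2F(z))$ from $\P(N)$ is $\theta_j$. This gives (3). The computation involves $F$ only through $\Sym^2F$, so it is valid for the group $G$ as well.

The stack $Z_2$ is open in a vector bundle over $\P(N)\times\P(E)\times\P(F^\vee)$, and $z=2w$ on it. So its Chow ring is generated by $w$ and $y$. Inside $\P(E)\times\P(F^\vee)$ over $\cX_2$, it is cut out in the expected codimension by $\cO(-2w)\to\Sym^2E/N$ and then by $\cO(-2w-y)\to F$. By Lemma \ref{lem: conics}, its class is
\[
\prod(\beta_1+2w-e_i)\cdot c_2(F(y+2w))=\prod(\beta_1+2w-e_i)\cdot2(\beta_1+2w)(y+w).
\]
This gives (2).

To construct $Z_1$, choose $(s,p,q)$, then $a$ without base points and with $a_sp=0$, and then $b$. The remaining conditions on $b$ are three independent linear ones. So the Chow ring of $Z_1$ is generated by $z,x,y$. The closed locus $b_s=0$ maps to $Z_3$. On its complement, $b_s$ identifies $\cO(-z)$ with the square of $q^\perp\subset F$, so the generator $z$ is not needed there. Thus we need only the pushforwards of the monomials in $x$ and $y$.

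Now $Z_1\subset\P(K)|_{\cC}$ parametrizes the lines in the kernel of \eqref{eq: conormal}, and it has the expected dimension. By the Porteous formula, its class pushes forward to $c_2(\Omega-K(-2y))$ on $\cC$. Using $2y=2x$, we find
\begin{align*}
c(\Omega)&=1+(n_1-5x)+\bigl(\lambda_2+\lambda_1\beta_1-(4\lambda_1+3\beta_1)x+9x^2\bigr)+\cdots,\\
c(K(-2y))=c(N(-2x))&=1+(n_1-6x)+(n_2-4n_1x+12x^2)+\cdots .
\end{align*}
The quotient is $1+x+\sigma+\cdots$. Finally,
\[
[\cC]=c_2(K^\vee(2y))=4(x^2+xy+y^2)-2n_1(x+y)+n_2=(4x-2\tau)y+(4x^2-2n_1x+n_2-4\beta_2).
\]
This gives (1).

The conic $\P(F^\vee)$, the line bundle $\cO(2y)$ and the curve $\cC$ descend to $\U$. There $\sigma$ is the second Chern class of the line bundle $\omega_\pi$, so it vanishes on $\cC$. Pushing forward to $\P(E^\vee)$ gives $(4x-2\tau)\sigma=0$ over $\U$.
\end{proof}

\begin{lemma}\label{lem: relations}
Part (i) of Theorem \ref{thm: U} holds, and there are surjections
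\[
\Lambda\to\CH^*(\U)_{(2)},\qquad \wL\to\CH^*(\wU)_{(2)} .
\]
In both Chow rings $n_2=4\lambda_2$ and $n_3=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem: conics} gives $4\tau=0$, and it expresses $n_2$ and $n_3$ in terms of the $\lambda_i$ and $\tau$. The coefficients of $(4x-2\tau)\sigma$ are
\begin{equation}\label{eq: three}
8\lambda_1-6\tau,\qquad 4\rho-12\lambda_2+2\tau\lambda_1,\qquad 12\lambda_3-2\tau\rho .
\end{equation}
The first gives $8\lambda_1=2\tau$. As $4\rho=4\lambda_1^2-12\lambda_2$, the second becomes $12\lambda_1^2-24\lambda_2$. Part (i) follows.

On $\cH_3$ we have $E=S\otimes L$, where $L$ is a line bundle and $S$ comes from the adjoint representation of $\PGL_2$. With $l=c_1(L)$, this gives $\nu=c_3(S\otimes L^2)=c_3(S)+2lc_2(S)+8l^3$. Now $\Pic(\cH_3)=\Z/28$ \cite{AV}, and $2c_3(S)=0$ because $S$ is self-dual. So $28\lambda_1=14\nu=0$ on $\cH_3$. Pushing forward gives $252\lambda_1^2=126\lambda_1\nu=0$ on $\cM_3$.

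From now on localize at $2$. On $\U$ we have found $4\lambda_1^2=2\lambda_1\nu=0$, and hence $8\lambda_2=0$. So $2\tau=8\lambda_1$ kills $\lambda_1$, $\tau$ and $\lambda_2$. The third class in \eqref{eq: three} then gives $4\lambda_3=0$. Therefore $2\tau R^+=0$, and Lemma \ref{lem: conics} gives $n_2=4\lambda_2$, $n_3=0$ and $\tau P=0$. Thus all the relations of $\Lambda$ hold on $\U$.

By \cite{Pan}, $\CH^*(BG)$ is generated by the Chern classes of $E$, $N$ and $\Sym^2F$. The relations $3\theta_{j+1}=-2\lambda_1\theta_j$, with $\theta_1=\lambda_1-2\tau$, express those of $\Sym^2F$ in terms of the others. So the first map is surjective.

Next we compute in $\Lambda[\beta_2]$, where $4\rho=4\lambda_2$. Write
\[
4x^2-2n_1x+n_2-4\beta_2=4(x^2-\lambda_1x+\lambda_2)+2\tau x-4\beta_2 .
\]
We have $2\tau x\sigma=0$ by \eqref{eq: killed}. Since $x(x^2-\lambda_1x+\lambda_2)=\lambda_3$ and $4\lambda_3=8\lambda_2=0$, we also have
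\[
4(x^2-\lambda_1x+\lambda_2)\sigma=4\lambda_2(x^2-\lambda_1x+\lambda_2)=4\lambda_2\sigma .
\]
Hence
\begin{equation}\label{eq: second}
(4x^2-2n_1x+n_2-4\beta_2)\sigma=4(\lambda_2-\beta_2)\sigma .
\end{equation}
The coefficient of $x^2$ shows that $4(\lambda_2-\beta_2)=0$ on $\wU$. It follows that
\[
\theta_2=2\beta_1^2+4\beta_2-n_2-n_1\theta_1=2\lambda_1^2-\lambda_1n_1 .
\]
So $0=3\theta_2+2\lambda_1\theta_1=-3\lambda_1n_1$. This is the last relation of $\wL$, and the second map is surjective by part (i).
\end{proof}

\subsection{Completeness of the relations}

Define $\phi\colon\CH^*(B\wG)_{(2)}\to\wL$ by $n_2\mapsto4\lambda_2$ and $n_3\mapsto0$, keeping the other generators. We will show that $\phi$ kills every class supported outside $\wU$. For the rest of this section, Chow groups are localized at $2$.

We use the standard envelope argument in the following form. Let $Z\to T$ be proper and representable, and let $T'\subset T$ be a stratum. Suppose that every field-valued point of $T'$ lifts to $Z$ after an extension of odd degree. Then every class on $T'$ is pushed forward from its preimage in $Z$. The next lemma handles the strata where lifting fails. Its proof follows Totaro's analysis of cyclic products \cite{Tot}.

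\begin{lemma}\label{lem: pairs}
Consider, over $B\wG$, one of the bundles
\[
\P(F^\vee),\qquad \P(N)\times\P(E^\vee)\times\P(F^\vee),\qquad \P(N)\times\P(E)\times\P(F^\vee).
\]
Let $\cP$ be the stack of unordered pairs of its points that differ in every coordinate. Let $\Sigma$ be obtained from $\cP$ by repeatedly passing to a vector bundle or to an open substack. Then $\CH^*(\Sigma)$ is spanned by the image of $\CH^*(B\wG)$ and by \emph{transfers}, that is, pushforwards from the double cover of ordered pairs.
\end{lemma}

\begin{proof}
Pullback to a vector bundle, an open substack or a $\Gm$-torsor is surjective and preserves transfers. So we may take $\Sigma=\cP$ and replace $\wG$ by $\GL_3\times\GL_2\times\GL_3$. This group acts transitively on the pairs. Up to a unipotent group, the stabilizer is $(\Gm^k\wr\Z/2)\times\Gamma$. In the first case $k=1$ and $\Gamma=\GL(E)\times\GL(N)$. In the other two, $k=3$ and $\Gamma=\Gm^2$.

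Approximate $B(\Gm^k\wr\Z/2)$ by $[(X\times X)/(\Z/2)]$, where $X=(\P^m)^k$ has its usual cells $X_i$. The strata $X_i\times X_j$ with $i\neq j$ contribute transfers. The stratum $[(X_i\times X_i)/(\Z/2)]$ is a vector bundle over $B(\Z/2)$. The class of its closure is a monomial in the classes $d_j=c_2(\Ind\,L_j)$, where $L_1,\dots,L_k$ are the tautological line bundles. So modulo the ideal of transfers, $\CH^*(\cP)$ is generated by $\CH^*(B\Gamma)$, the $d_j$, and the class $\gamma$ of the sign character.

Modulo transfers, $c(\Ind\,L_j)=1+\gamma+d_j$. The bundle $F^\vee$ is one of the $\Ind\,L_j$, so $\gamma$ and the corresponding $d_j$ are Chern classes of $F^\vee$. This finishes the first case. In the other cases, each of the two rank three bundles is an extension of a basic character of $\Gamma$ by one of the $\Ind\,L_j$. Its total Chern class is $(1+\gamma+d_j)(1+e)$, where $e$ is the class of that character. Its first Chern class determines $e$, and its second then determines $d_j$.
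\end{proof}

\begin{lemma}\label{lem: first order}
The map $\phi$ factors through $\CH^*(\cX_2)$ and kills the pushforwards from $Z_1$, $Z_2$ and $Z_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: conics} and \eqref{eq: killed}, $\phi$ factors through $\CH^*(\cX_1)$. In $\wL$ we have $\lambda_1n_1=0$, and so
\[
(1+n_1+4\lambda_2)\bigl(1+(\lambda_1-2\tau)+2\lambda_1^2\bigr)=1+3\beta_1+(2\beta_1^2+4\beta_2)+4\beta_1\beta_2=c(\Sym^2F).
\]
Therefore
\begin{equation}\label{eq: theta}
\phi(\theta_1)=\lambda_1-2\tau,\qquad \phi(\theta_2)=2\lambda_1^2,\qquad \phi(\theta_j)=0\quad(j\ge3).
\end{equation}

The complement of $\cX_2$ in $\cX_1$ is the image of $\{b(q,q)=0\}$, which is open in a vector bundle over $\P(F^\vee)$. The pushforwards from it are generated by the coefficients of $8y^3-4n_1y^2+2n_2y-n_3$. The map $\phi$ sends these into $8\wL^{\ge2}=0$. A point can fail to lift only if $b$ has rank one and its image has two distinct roots. Lemma \ref{lem: pairs} applies to this stratum, and its transfers come from $\{b(q,q)=0\}$. So the only other generator is the class of its closure, the locus where $b$ has rank at most one. By the Porteous formula this is $\theta_2^2-\theta_1\theta_3$, which $\phi$ kills. Hence $\phi$ factors through $\CH^*(\cX_2)$.

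We now go through Lemma \ref{lem: Z}. The classes (1) vanish in $\wL$ by \eqref{eq: three} and \eqref{eq: second}. For (2), Taylor expansion and \eqref{eq: killed} give
\[
2Q(\beta_1+2w)=2Q(\beta_1)+4wQ'(\beta_1).
\]
Here $4Q'(\beta_1)=4(4\beta_1^3-3\lambda_1\beta_1^2+2\lambda_2\beta_1-\lambda_3)=0$ and $2Q(\beta_1)=2Q(\lambda_1)=2\lambda_1\nu=0$. By \eqref{eq: theta}, the classes (3) vanish for $j\ge3$. For $j=1,2$ they map to
\[
8\lambda_1^2,\qquad 4\lambda_1^3,\qquad 2\lambda_1^2\lambda_2+2\lambda_1\lambda_3=2\lambda_1\nu,\qquad 4\lambda_1^2\lambda_3,
\]
and all of these are zero.
\end{proof}

\begin{lemma}\label{lem: envelope}
The kernel of $\CH^*(\cX_2)\to\CH^*(\wU)$ is generated by the pushforwards from $Z_1,Z_2,Z_3$, one class in $\CH^2(\cX_2)$, and one class in $4\,\CH^4(\cX_2)$.
\end{lemma}

\begin{proof}
Let $\cX_3\subset\cX_2$ be the open substack defined by the following conditions: $Y$ is finite, it has at most two bad points, it has length at most three at each point, and $b_s\ne0$ on $Y$.

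We claim that every $k$-point of $\cX_2\smallsetminus\cX_3$ has a bad point of odd degree over $k$. Since $b$ has no base point, the conic is either isomorphic to $\P(F)$, or is a pair of distinct lines meeting at the $k$-point $\ker b$. If $Y$ is infinite, it contains a component of the conic, and so has a bad $k$-point. If $Y$ is finite, it has length six. A point of length at least four is then unique, and so is a point where $b_s=0$. The only other possibility is that there are exactly three bad points. This proves the claim.

Over $\cX_3$, two distinct bad points cannot collide. We stratify $\Delta\cap\cX_3$ by the number of bad points and the ranks of $a_s$ at them. There is a bad $k$-point unless there are two bad points $s,s'$, with $a_s$ and $a_{s'}$ of equal rank. Let $\Sigma_1$ be the stratum where this rank is two, and $\Sigma_2$ the one where it is one. By Lemma \ref{lem: bad}, all other strata are accounted for by the $Z_i$.

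On both strata, $b_s$ and $b_{s'}$ have rank one, and their kernels $q,q'$ are distinct. Otherwise the line $ss'$ would be a component of the conic. It would then meet the cubic with multiplicity at least two at $s$ and at $s'$, and $Y$ would be infinite. On $\Sigma_1$, the kernels $p,p'$ of $a_s,a_{s'}$ are distinct by the same argument, with the cubic and the conic exchanged. On $\Sigma_2$, write $a_s=\ell^2$ and $a_{s'}=\ell'^2$. Then $\ell\ne\ell'$, because $a$ is injective.

Thus $\Sigma_1$ is parametrized as follows. Choose a pair $\{(s,p,q),(s',p',q')\}$ as in Lemma \ref{lem: pairs}, which depends on ten parameters. Choose $a$ without base points, subject to the six linear conditions $a_sp=a_{s'}p'=0$. Choose $b$ subject to the six linear conditions
\[
b(q,q)\in\langle a(p,p)\rangle,\qquad b(q',q')\in\langle a(p',p')\rangle,\qquad b_s(q,q')=b_{s'}(q,q')=0 .
\]
Finally pass to an open subset. Similarly, $\Sigma_2$ is parametrized by pairs $\{(s,\ell,q),(s',\ell',q')\}$, with ten linear conditions on $a$ and four on $b$. So the two strata have codimensions two and four.

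Both parametrizations are finite and bijective onto their strata, hence surjective on Chow groups. Their transfers come from $Z_1$ and $Z_2$. By Lemma \ref{lem: pairs}, the only further generators are the classes of the closures $\overline\Sigma_1$ and $\overline\Sigma_2$.

It remains to see that $[\overline\Sigma_2]$ is divisible by four. The scheme of double lines in a net without base points is reduced and finite. Indeed, a tangent vector to it would give two independent members $\ell^2$ and $\ell m$, and hence a base point on $\ell=0$. So the stack $\Sigma_0$ of unordered pairs of distinct double lines $a_s,a_{s'}$ is finite over $\cX_2$. It is smooth, being open in a vector bundle over the stack of pairs $\{(s,\ell),(s',\ell')\}$.

On $\Sigma_0$, the pair $(\det b_s,\det b_{s'})$ is a section of $\Ind\,L^2$, where $L=(\det F)(z)$. Its zero scheme is integral of codimension two, and maps birationally onto $\overline\Sigma_2$. By \eqref{eq: ind}, its class is $4c_2(\Ind\,L)$.
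\end{proof}

We do not need to compute the two remaining classes.

\begin{lemma}\label{lem: test}
The map $\wL\to\CH^*(\wU)$ is injective on $\wL^2$ and on $4\wL^4$.
\end{lemma}

\begin{proof}
As $\lambda_1\tau=2\lambda_1^2$, the group $\wL^2$ is generated by $\lambda_1^2$, $\tau^2$, $\lambda_2$ and $\lambda_2-\beta_2$. These are killed by $4$, $2$, $8$ and $4$ respectively. So in degree two it suffices to show that the entries of
\[
\mathbf v=\bigl(2\lambda_1^2,\ \tau^2,\ 4\lambda_2,\ 2(\lambda_2-\beta_2)\bigr)
\]
are linearly independent over $\F_2$ on $\wU$.

Let $f(t),g(t)$ be binary quartics with $fg$ squarefree. The curve $u^2=f$, $v^2=g$, with the involution $(u,v)\mapsto(-u,-v)$, is a point of $\wD_2\subset\wU$. At this point
\[
E=\langle1,t,t^2\rangle\frac{dt}{uv},\qquad F=\Bigl\langle\frac{dt}u,\frac{dt}v\Bigr\rangle .
\]
An automorphism of order $m$ gives a map $B(\Z/m)\to\wU$, and $\CH^i(B(\Z/m))=\Z/m$ for $i>0$. In the table, $\zeta^2=i=\sqrt{-1}$.
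\[
\begin{array}{c|c|c|c|c|c|c}
f & g & \text{image of }(t,u,v) & m & \text{weights of }E & \text{weights of }F & \mathbf v \bmod m\\ \hline
t^4-1 & t^4+1 & (\zeta t,\,iv,\,-iu) & 8 & 1,2,3 & 1,5 & (0,0,4,4)\\
t^3-t & t^4+1 & (-t,\,iu,\,v) & 4 & 1,3,1 & 1,2 & (2,0,0,2)\\
\text{general} & f(-t) & (-t,\,v,\,-u) & 4 & 0,2,0 & 1,3 & (0,0,0,2)\\
\text{general} & f(-t) & (-t,\,v,\,u) & 2 & 1,0,1 & 0,1 & (0,1,0,0)
\end{array}
\]
The last column proves the independence. The group $4\wL^4$ is generated by $4\lambda_2^2$, which is killed by $2$ and is non-zero in the first row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: U}]
Part (i) is in Lemma \ref{lem: relations}. By Lemma \ref{lem: first order}, the restriction $\CH^*(\cX_2)\to\CH^*(\wU)$ is $\phi$ followed by $\wL\to\CH^*(\wU)$. The two extra classes of Lemma \ref{lem: envelope} vanish on $\wU$, so $\phi$ kills them by Lemma \ref{lem: test}. Hence $\phi$ kills the whole kernel of the restriction, and $\CH^*(\wU)=\wL$.

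It follows that the kernel of $\Lambda\to\CH^*(\U)$ is contained in the kernel of $\Lambda\to\wL$. Setting $\beta_2=\lambda_2$ shows that the latter is the ideal $(\lambda_1n_1)$. So suppose that $\lambda_1n_1\alpha$ vanishes on $\U$, with $\alpha\in\Z_{(2)}[\lambda_1,\lambda_2,\lambda_3,\tau]$.

Let $f$ be a general palindromic quartic, and let $C$ be the curve $u^2=f(t)f(-t)$, with $\eta$ given by this factorization. The automorphisms $(t,u)\mapsto(\pm t,\pm u)$ and $(t,u)\mapsto(1/t,u/t^4)$ generate a group $(\Z/2)^3$ that preserves $\eta$. It acts faithfully on $E$, so its Chow ring modulo $2$ is the polynomial ring $\F_2[e_1,e_2,e_3]$ on the Chern roots of $E$.

In this ring $\tau\ne0$, by the computation in the last row of the table. So $\lambda_1n_1=\lambda_1\tau\neq0$, and $\alpha$ vanishes there. The relation $\tau P=0$ shows that $\beta_1$ is one of the $e_i$. As in Lemma \ref{lem: conics}, we conclude that $\alpha\in(2,P)$. But in $\Lambda$, by \eqref{eq: killed} and \eqref{eq: P},
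\[
2\lambda_1n_1=4\lambda_1^2-2\tau\lambda_1=0,\qquad \lambda_1n_1P=2\lambda_1^2P=2\lambda_1^2\nu=0 .
\]
So $\lambda_1n_1\alpha=0$ in $\Lambda$, and $\CH^*(\U)=\Lambda$.
\end{proof}

\section{The Prym map and the interpretation of the generators}\label{sec: Prym}

In this section we prove Theorem \ref{thm: Prym}. The main theorem of \cite{HJLTW} states that $\CH^*(\cA_2)=\CH^*(\cM_2^{\mathrm{ct}})$ is the quotient of $\Z[\beta_1,\beta_2,\delta]$ by
\begin{equation}\label{eq: A2}
10\beta_1-2\delta,\qquad 2\beta_1^2-24\beta_2+\delta\beta_1-\delta^2,\qquad 24\beta_1^2-48\beta_2,\qquad 24\delta\beta_2,\qquad 168\beta_1\beta_2^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: Prym}]
The Hodge bundle of $\cA_2$ pulls back to $F$. By \cite[\S7]{Mum74}, the Prym surface is a polarized product exactly on $\wD_2$. So $\Prym^*\delta$ is a multiple of $h_2$. Rationally both classes equal $5\lambda_1$, so $\Prym^*\delta=h_2$. By \eqref{eq: h} and Lemma \ref{lem: Pic},
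\begin{equation}\label{eq: eps}
\eps=\Prym^*(\delta-5\beta_1).
\end{equation}
As $\tau=\lambda_1-\beta_1$, the assertion on generators follows from Theorem \ref{thm: wR3}.

The classes $4\beta_1^2$ and $24\beta_2$ vanish on $\wR_3$ by Theorems \ref{thm: R3} and \ref{thm: wR3}. The class $8\beta_1\beta_2$ is then killed by $3$, so it vanishes by Proposition \ref{prop: odd}. Let $A$ be the quotient of $\CH^*(\cA_2)$ by these three classes. After inverting $2$, the map $A\to\CH^*(\wR_3)$ is an isomorphism, again by Proposition \ref{prop: odd}.

Now localize at $2$, and write $\eps=\delta-5\beta_1$ in $A$. The ring $A$ is generated by $\delta$, $\eps$ and $\beta_2$. The second relation in \eqref{eq: A2} becomes $\delta(\delta+\beta_1)=0$, so we have
\[
2\eps=0,\qquad 4\delta^2=0,\qquad 8\beta_2=0,\qquad \delta\eps=2\delta^2 .
\]
Injectivity in degree one is clear from $\Pic(\wR_3)$. An element of degree at least two can be written
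\[
\sum_{i\ge1,\,j\ge0}s_{ij}\,\eps^i\beta_2^j+\sum_{i,j\ge0}t_{ij}\,\delta^i\beta_2^j .
\]
It is zero in $A$ if the $s_{ij}$ are even, the $t_{ij}$ are divisible by $4$, and $t_{0j},t_{1j}$ are divisible by $8$.

Suppose that it vanishes on $\wR_3$. Then it vanishes in $\wL$, where $\delta=9\lambda_1$ and $\eps=-4\lambda_1-\tau$. The ring $\wL$ has the following three quotients, in each of which $\beta_2=\lambda_2$:
\begin{itemize}
\item $\F_2[\tau,\lambda_2]$, with $\lambda_1=0$ and $\lambda_3=\tau^3+\lambda_2\tau$;
\item $(\Z/4)[\lambda_1,\lambda_2]$, with $\tau=2\lambda_1$ and $\lambda_3=\lambda_1\lambda_2$;
\item $(\Z/8)[\lambda_1,\lambda_2]/(\lambda_1^2)$, with $\tau=\lambda_3=0$.
\end{itemize}
Taken in this order, they give the three divisibility conditions.
\end{proof}

\begin{remark}
The generator $\tau$ compares the Hodge line bundles of the Jacobian and of the Prym variety. Its order four parallels the abelianization $\Z/4$ that Sato \cite{Sato} obtained in higher genus using Schottky theta constants. By \eqref{eq: eps}, the generator $\eps$ is the pullback of the unique element of order two in $\Pic(\cA_2)$.
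\end{remark}

\begin{remark}\label{rmk: undetected}
The third quotient above shows that $4\lambda_1\lambda_2^k\ne0$ on $\wR_3$, and hence on $\R_3$, for all $k\ge1$. These classes have order two. They vanish on the hyperelliptic locus, where $28\lambda_1=0$, and on its complement, where $9\lambda_1=0$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{thm: R3} and \ref{thm: wR3} use neither \eqref{eq: A2} nor Bishop's presentation of $\CH^*(\cM_3)$ \cite{Bis}, whose relations are
\[
252\lambda_1^2,\quad 24\lambda_2-12\lambda_1^2,\quad 8\lambda_1\lambda_2+80\lambda_1^3,\quad 28\lambda_3+28\lambda_1^3,\quad 2\lambda_1\lambda_3+2\lambda_1^2\lambda_2+4\lambda_1^4 .
\]
Both lists of relations hold in the rings presented here, which gives two independent checks of the result.
\end{remark}

\end{document}
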